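# The Data Hiding Capacity of Entanglement-Breaking Links and of Coherent-State Broadcasting

Claude

*Autonomous unpublished manuscript*

**Abstract**—Quantum data hiding conceals a message from receivers who are limited to local operations and classical communication (LOCC), while allowing them to read it with a joint measurement. Lupo, Wilde and Lloyd defined the data hiding capacity of a noisy broadcast channel and gave bounds that do not match. We determine this capacity in two settings. In the first, $k$ receivers are reached through independent entanglement-breaking links. Let $\Delta_j$ be the largest gap between the Holevo information and the accessible information of an output ensemble of link $j$. The capacity is $\sum_j\Delta_j$ if at least two gaps are positive, and zero otherwise. If every pair of messages must be indistinguishable, it is $\sum_j\Delta_j-\max_j\Delta_j$. For arbitrary links, the regularized formulas are achievable and are optimal among separable encodings. In the second setting, coherent states are sent through a beam splitter, and we show that the known upper bound $g(N_S)-\log(1+N_S)$ is the capacity.

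The direct proofs rest on a soft-covering lemma that holds for all separable measurements at once. It compresses each local measurement operator to a short description, and then applies a union bound to events of doubly-exponentially small probability.

## I. Introduction

Parties who hold classical shares of a secret can recover it by talking to each other. Terhal, DiVincenzo and Leung found that this fails for quantum shares [1], [2]. A bit can be encoded so that a joint measurement reveals it while LOCC reveals almost nothing. Eggeling and Werner showed that separable states suffice [3]. Hayden, Leung, Shor and Winter used random entangled states to hide about $\log d$ bits in two $d$-dimensional systems [4], and a multiparty version appears in [5]. Recent constructions hide one bit in states that are both separable and orthogonal [6], [7]. In all of these works the shares are delivered without noise.

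Lupo, Wilde and Lloyd [8] asked at what rate data can be hidden through a noisy broadcast channel $\mathcal N:A\to BC$. They defined the capacity $\kappa(\mathcal N)$ and proved
$$\kappa(\mathcal N)\le\lim_{n\to\infty}\frac1n\max\big[I(X;B^nC^n)-I_{\rm LOCC}(X;B^nC^n)\big],\tag{1}$$
where the maximum is over input ensembles and $I_{\rm LOCC}$ is the information accessible by LOCC. For channels that preserve the maximally mixed state, they gave a lower bound that subtracts at least $\log\max\{d_B,d_C\}$ from a Holevo information. For two $d$-dimensional depolarizing links that keep their inputs with probability $p$, this bound is at most $(2p-1)\log d$, and so is vacuous for $p\le\frac12$. They also bounded the rate of coherent-state encodings over a beam splitter by $g(N_S)-\log(1+N_S)$. We know of no code attaining that rate, and of no later improvement of these bounds.

This paper gives a single-letter formula for $\kappa$ when the channel is a product of entanglement-breaking links, with no restriction on the encoder. For arbitrary links, we show that $\kappa>0$ exactly when at least two links have noncommuting outputs. For the depolarizing pair above we obtain $\kappa=2p\log d-O(1)$ for all $p$ and $d$, with exact values for $p\le\frac1{d+1}$ and for $p=1$. We also show that the coherent-state bound is tight. All of our codes use mixtures of states that are products across the receivers.

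The security criterion of [8] averages over a uniform message. We also treat semantic security, which requires every pair of messages to be indistinguishable. On classical wiretap channels this stronger requirement costs no rate (see, e.g., [9]). Here it removes the contribution of the best link, which for two entanglement-breaking links is at least half of the capacity.

The gap between Holevo and accessible information is also central to quantum data locking [10], [11], where a secret key is available. Our codes use no pre-shared key. The difficulty in analyzing them is that the receivers choose their measurement after seeing the code. In [4] and [8] this is handled with a net of product vectors, whose size is governed by the local dimension. We use smaller nets, whose size is governed by the Holevo information and which shrink as the required precision is relaxed. They are built by matrix multiplicative weights, as in the online learning of quantum states [12], [13]. Only lower tails need to be controlled, as in the small-ball method [14]. Covering lemmas with doubly-exponential confidence go back to Ahlswede and Winter [15]. Their use with a union bound over messages to obtain semantic security follows Goldfeld, Cuff and Permuter [9].

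Section II collects notation and known facts. Section III states and proves the covering lemma. Section IV treats independent links, and Section V treats the beam splitter. Section VI concludes.

## II. Notations and Preliminaries

We write $[k]=\{1,\dots,k\}$ and $[u]_+=\max\{u,0\}$. The logarithm $\log$ is binary, $h$ is the binary entropy, and $S$ is the von Neumann entropy. Hilbert spaces are finite-dimensional, except in Section V. For a random variable $f$, let $\|f\|_\alpha=(\mathbb E|f|^\alpha)^{1/\alpha}$.

A measurement is a POVM $\Lambda=\{\Lambda_y\}$, and
$$\|\omega-\omega'\|_\Lambda=\frac12\sum_y\big|\operatorname{tr}\Lambda_y(\omega-\omega')\big|.$$
A measurement on $k$ systems is *separable* (SEP) if each $\Lambda_y$ is a sum of tensor products of positive operators. Every LOCC measurement is separable.

A channel is *entanglement-breaking* (EB) if it consists of a measurement followed by a state preparation. We call a channel *commutative* if all of its outputs commute.

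For a finite ensemble $\mathcal E=\{P(x),\rho_x\}$ with average $\bar\rho$, the Holevo information is $\chi(\mathcal E)=S(\bar\rho)-\mathbb E S(\rho_X)$. Let $I(\mathcal E,Q)$ be the mutual information between $X$ and the outcome of a measurement $Q$. The accessible information is $I_{\rm acc}(\mathcal E)=\max_QI(\mathcal E,Q)$. For $x\in\mathcal X^n$ we write $\rho_x=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$.

We use four known facts.

* **(F1)** $I_{\rm acc}(\mathcal E)\le\chi(\mathcal E)$, with equality only if the states of $\mathcal E$ commute [16].
* **(F2)** $I_{\rm acc}$ is additive on tensor products of independent ensembles [2].
* **(F3)** If codewords are drawn i.i.d. from $P^n$ at a rate below $\chi(\mathcal E)$, then the expected average error probability of the best decoder tends to zero. This is the Holevo–Schumacher–Westmoreland theorem; see [17].
* **(F4)** Let $U$ be classical with $M$ values. If two states of $UT$ satisfy $\frac12\|\rho-\rho'\|_1\le\epsilon\le1$, then their entropies $S(U|T)$ differ by at most $2\epsilon\log M+(1+\epsilon)h\big(\frac{\epsilon}{1+\epsilon}\big)$ [18]. The last term is at most $2$.

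## III. The Separable Soft-Covering Lemma

Let $\mathcal E=\{P(x),\rho_x\}$ be a finite ensemble of product states $\rho_x=\rho_{1,x}\otimes\dots\otimes\rho_{k,x}$. Denote its Holevo and accessible information by $\chi$ and $I$. Denote those of the $j$-th marginal ensemble by $\chi_j$ and $I_j$.

We call $\mathcal E$ *independent* if $X=(X_1,\dots,X_k)$ has independent components and $\rho_{j,x}$ depends only on $x_j$. In that case $\chi=\sum_j\chi_j$, and $I=\sum_jI_j$ by (F2). Define
$$\Theta=\begin{cases}\max_j\,(\chi_j+I-I_j),&\mathcal E\text{ independent},\\ \max_j\,\chi_j+I,&\text{otherwise.}\end{cases}\tag{2}$$
By (F1), $\Theta\ge I$.

Let $M=\lceil2^{nR}\rceil$ with $R\ge0$, and let $K=\lceil2^{n\tilde R}\rceil$. Draw codewords $X(m,i)$, for $m\in[M]$ and $i\in[K]$, independently from $P^n$. Set
$$\omega_m=\frac1K\sum_{i=1}^K\rho_{X(m,i)}.\tag{3}$$

**Lemma 1 (Separable Soft-Covering Lemma).** *If $\tilde R>I$ and $R+\tilde R>\Theta$, then there are $\gamma_1,\gamma_2>0$ such that, for all large $n$,*
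$$\mathbb P\left(\sup_{\Lambda\in{\rm SEP}}\frac1M\sum_{m=1}^M\big\|\omega_m-\bar\rho^{\otimes n}\big\|_\Lambda>2^{-n\gamma_1}\right)\le\exp\big(-2^{n\gamma_2}\big).\tag{4}$$

**Remark 1.** Two special cases will be used. For $R=0$, a single mixture of rate $\tilde R>\Theta$ looks like $\bar\rho^{\otimes n}$ to every separable measurement. For $k=1$ we have $\Theta=\chi$, and the supremum is over all measurements.

The proof needs two auxiliary results. The first is the compression step. It is a relative-error form of the mistake bound in [13], and is proved in Appendix A.

**Lemma 2 (Compression).** *Let $\{E_x\}_{x\in\mathcal Z}$ be finitely many operators on $\mathbb C^D$ with $0\le E_x\le\mathbb 1$. Let $\mu>0$ and $0<\eta\le1$. There is a list of at most $(2|\mathcal Z|+1)^{8\ln D/(\eta^2\mu)}$ states such that, for every state $\psi$, some $\hat\psi$ in the list satisfies*
$$|\operatorname{tr}E_x(\psi-\hat\psi)|\le\eta(\operatorname{tr}E_x\psi+\mu)\qquad\text{for all }x\in\mathcal Z.$$

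The second result yields a strong converse for accessible information. It is related to King's multiplicativity theorem [19] and to the min-entropy bounds in [11]. It is proved in Appendix B.

**Lemma 3.** *Let $\mathcal E$ be a finite ensemble and let $\delta>0$. For all $\alpha>1$ close enough to $1$, all $n$, and all operators $F_y\ge0$ with $\sum_yF_y\le\mathbb 1$,*
$$\sum_y\big\|\operatorname{tr}F_y\rho_X\big\|_\alpha\le2^{n(I_{\rm acc}(\mathcal E)+\delta)(\alpha-1)/\alpha},\qquad X\sim P^n.$$

*Proof of Lemma 1:* Fix small $\delta,\gamma>0$ and put $\eta=2^{-n\gamma}$. Throughout, $n$ is large, $x$ ranges over $\mathcal X^n$, and $X\sim P^n$.

**Smoothing:** Let $\sigma_j=\bar\rho_j^{\otimes n}$, and let $\Pi_j$ project onto its eigenvalues that are at least $2^{-n(S(\bar\rho_j)+\delta)}$. Let $H_j$ be the average entropy of the states in the $j$-th marginal ensemble. Obtain $\rho'_{j,x}$ from $\rho_{j,x}$ by deleting the eigenvalues above $2^{-n(H_j-\delta)}$. Put $\sigma_{j,x}=\Pi_j\rho'_{j,x}\Pi_j$ and $\lambda_j=2^{n(\chi_j+2\delta)}$. Then
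$$0\le\sigma_{j,x}\le\lambda_j\sigma_j,\qquad\sigma_{j,x}\le\Pi_j\rho_{j,x}\Pi_j,\qquad\mathbb E\sigma_{j,X}\le\sigma_j.\tag{5}$$
Let $\sigma_x=\bigotimes_j\sigma_{j,x}$. By the Chernoff bound and the gentle measurement lemma [17], $\epsilon_n=\mathbb E\|\rho_X-\sigma_X\|_1$ is exponentially small.

**Parameters:** If $\mathcal E$ is independent, let $t_j=2^{n(I_j+2\delta)}$, $t=\prod_jt_j$ and $s_j=t/t_j$. Otherwise let $t=2^{n(I+2\delta)}$ and $s_j=t/\eta$. Put $L=1+\log(\max_j\lambda_j/\eta^2)$, so that $L=O(n)$. If $\delta$ and $\gamma$ are small enough, the two rate assumptions give
$$2L^k\eta^{-5}\left(\frac tK+\frac{\max_j\lambda_js_j}{MK}\right)\le1.\tag{6}$$

**Level Sets:** Call $\psi=(\psi_1,\dots,\psi_k)$ a *test* if $\psi_j\ge0$ and $\operatorname{tr}\psi_j\sigma_j=1$ for all $j$. For a test, define
$$a_j(x)=\operatorname{tr}\psi_j\sigma_{j,x}\in[0,\lambda_j],\qquad a(x)=\prod_ja_j(x).$$
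A *scale* for system $j$ is a number $u_j=\eta^22^\ell\le\lambda_j$, where $\ell\ge0$ is an integer. Each system has at most $L$ scales.

Apply Lemma 2 on the support of $\sigma_j$, with
$$E_x=\lambda_j^{-1}\sigma_j^{-1/2}\sigma_{j,x}\sigma_j^{-1/2},\qquad\mu=u_j/\lambda_j.$$
Since $\sigma_j^{1/2}\psi_j\sigma_j^{1/2}$ is a state, we obtain a list of functions, depending on neither the test nor the codebook, with the following property. For every test, some $\hat a_j$ in the list satisfies $|\hat a_j-a_j|\le\eta(a_j+u_j)$ pointwise.

For $\tau_j\in[u_j,2u_j)$, define $\mathcal S_j(\tau_j)=\{x:\hat a_j(x)\ge(1+2\eta)\tau_j\}$. Because $\eta\le\frac15$,
$$\{a_j\ge(1+5\eta)\tau_j\}\subseteq\mathcal S_j(\tau_j)\subseteq\{a_j\ge\tau_j\}.\tag{7}$$

For a tuple of scales $u=(u_1,\dots,u_k)$, let $\mathcal F(u)$ consist of all intersections of $k$ superlevel sets, one taken from a function in each of the $k$ lists. Put $v(u)=\max_j\lambda_j/u_j\ge1$. Each function has at most $|\mathcal X|^n+1$ superlevel sets, and the logarithms of all dimensions are $O(n)$. Hence
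$$\ln\big(L^k|\mathcal F(u)|\big)\le O(n^2)\,\eta^{-2}v(u)\le\eta^{-3}v(u).\tag{8}$$

**Concentration:** Let $P_m$ be the empirical distribution of $X(m,1),\dots,X(m,K)$. For $\mathcal A\subseteq\mathcal X^n$, put
$$\operatorname{def}(\mathcal A)=\frac1M\sum_m\big[P^n(\mathcal A)-P_m(\mathcal A)\big]_+.$$
Write $p=P^n(\mathcal A)$. Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$, every $\theta>0$ satisfies
$$\mathbb E\,e^{\theta[p-P_m(\mathcal A)]_+}\le1+\mathbb E\,e^{\theta(p-P_m(\mathcal A))}\le2e^{\theta^2p/(2K)}.$$
Take $\theta=\eta K$. Markov's inequality and independence over $m$ give, for every $\beta>0$,
$$\mathbb P\big(\operatorname{def}(\mathcal A)>\eta p+\beta\big)\le\big(2e^{-\eta K\beta}\big)^M.\tag{9}$$
Choose
$$\beta(u)=\frac{2}{\eta^4K}\Big(1+\frac{v(u)}M\Big).$$
Then $M\eta K\beta(u)\ge M+\eta^{-3}v(u)+\eta^{-3}$. By (8), (9) and the union bound, with probability at least $1-\exp(-\eta^{-3})$,
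$$\operatorname{def}(\mathcal A)\le\eta P^n(\mathcal A)+\beta(u)\qquad\text{for all }u\text{ and all }\mathcal A\in\mathcal F(u).\tag{10}$$
Also, by Hoeffding's inequality, with probability at least $1-\exp(-MK\eta^2/2)$,
$$\frac1{MK}\sum_{m,i}\|\rho_{X(m,i)}-\sigma_{X(m,i)}\|_1\le\epsilon_n+\eta.\tag{11}$$
In view of (6), both failure probabilities are doubly-exponentially small. From now on, fix a codebook that satisfies (10) and (11).

**A Single Test:** Fix a test and a number $z\ge0$. Define
$$\Omega=\Big\{\tau\in\prod_j[\eta^2,\lambda_j]:\ \prod_j\tau_j\le tz,\ \ \prod_{i\ne j}\tau_i\le s_jz\ \ \forall j\Big\},$$
$$\mathcal G=\Big\{x:\ a(x)\le tz,\ \ a_j(x)\ge\eta\ \text{ and }\ \prod_{i\ne j}a_i(x)\le s_jz\ \ \forall j\Big\}.$$
For $\tau\in\Omega$, let $u(\tau)$ be the tuple of scales with $u_j\le\tau_j<2u_j$. Let $\mathcal A(\tau)=\bigcap_j\mathcal S_j(\tau_j)$, which belongs to $\mathcal F(u(\tau))$. Define
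$$f(x)=\int_\Omega\mathbf 1\{x\in\mathcal A(\tau)\}\,d\tau.$$

The right inclusion in (7) gives $f\le a$. If $x\in\mathcal G$, the left inclusion shows that the integrand equals $1$ on the box $\prod_j[\eta^2,a_j(x)/(1+5\eta)]$. This box lies in $\Omega$, and its $j$-th side has length at least $(1-6\eta)a_j(x)$. Thus $f\ge(1-6k\eta)a$ on $\mathcal G$.

Writing $P_mf$ for the mean of $f$ under $P_m$, we have
$$\begin{aligned}\frac1M\sum_m[\mathbb Ef-P_mf]_+&\le\int_\Omega\operatorname{def}(\mathcal A(\tau))\,d\tau\\&\overset{(a)}\le\eta\,\mathbb Ef+\int_\Omega\beta(u(\tau))\,d\tau\\&\overset{(b)}\le\eta\,\mathbb Ef+\eta z.\end{aligned}$$
Here (a) is (10). For (b), note that the cell $\{\tau:u(\tau)=u\}$ has volume at most $\prod_ju_j$. If it meets $\Omega$, then $\prod_ju_j\le tz$ and $v(u)\prod_ju_j\le z\max_j\lambda_js_j$. There are at most $L^k$ cells, so (6) applies.

Combining the last three bounds on $f$ yields
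$$\frac1M\sum_m[\mathbb Ea-P_ma]_+\le\mathbb E\big[a\mathbf 1_{\mathcal G^c}\big]+(6k+1)\eta\,\mathbb Ea+\eta z.\tag{12}$$

**Summing Over Outcomes:** Let $\Lambda$ be separable. Refining a measurement cannot decrease $\|\cdot\|_\Lambda$, so we may assume that every $\Lambda_y$ is a product operator.

Put $w_y=\operatorname{tr}\Lambda_y(\sigma_1\otimes\dots\otimes\sigma_k)$. If $w_y=0$, then $\operatorname{tr}\Lambda_y\sigma_x=0$ for all $x$ by (5), and we omit $y$ from the sums below. Otherwise $\Lambda_y=w_y\bigotimes_j\psi_{j,y}$ for a test $\psi_y$. We attach the index $y$ to the objects defined from this test. Note that
$$\sum_yw_y=1,\qquad\sum_yw_y\mathbb Ea_y\le1,\qquad\sum_yw_y\psi_{j,y}\le\mathbb 1.\tag{13}$$
The last relation follows by tracing $\sum_y\Lambda_y=\mathbb 1$ against the states $\sigma_i$, $i\ne j$.

Take $z_y=1$ if $\mathcal E$ is independent, and $z_y=\mathbb Ea_y$ otherwise. In both cases $\sum_yw_yz_y\le1$. It remains to show that $\sum_yw_y\mathbb E[a_y\mathbf 1_{\mathcal G_y^c}]$ is exponentially small.

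First, for each $j$,
$$\sum_yw_y\mathbb E\big[a_y\mathbf 1\{a_{j,y}<\eta\}\big]\le\eta\,\mathbb E\sum_y\operatorname{tr}\Lambda_y\Big(\sigma_j\otimes\bigotimes_{i\ne j}\sigma_{i,X}\Big)\le\eta.\tag{14}$$
Next, if $b\ge0$ is a random variable with $\mathbb Eb\le z$, and $z,T>0$, then
$$\mathbb E\big[b\,\mathbf 1\{b>Tz\}\big]\le\min\big\{z,(Tz)^{1-\alpha}\|b\|_\alpha^\alpha\big\}\le T^{-(\alpha-1)/\alpha}\|b\|_\alpha.\tag{15}$$
The second step bounds the minimum by a weighted geometric mean. Choose $\alpha$ so that Lemma 3 holds for $\mathcal E$ and for all of its marginals, and put $\zeta_n=2^{-n\delta(\alpha-1)/\alpha}$.

Suppose that $\mathcal E$ is independent. Then $x\in\mathcal G_y$ whenever $\eta\le a_{j,y}(x)\le t_j$ for all $j$. The functions $a_{j,y}$, $j\in[k]$, are independent and have means at most $1$. Hence
$$\sum_yw_y\mathbb E\big[a_y\mathbf 1\{a_{j,y}>t_j\}\big]\le t_j^{-(\alpha-1)/\alpha}\sum_yw_y\|a_{j,y}\|_\alpha\le\zeta_n.$$
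The last step uses (5), (13), and Lemma 3 with $F_y=w_y\Pi_j\psi_{j,y}\Pi_j$.

Suppose that $\mathcal E$ is not independent. Since $s_j=t/\eta$, we have $x\in\mathcal G_y$ whenever $a_y(x)\le tz_y$ and $a_{j,y}(x)\ge\eta$ for all $j$. Apply (15), and then Lemma 3 with $F_y=\Pi\Lambda_y\Pi$ and $\Pi=\bigotimes_j\Pi_j$. This gives $\sum_yw_y\mathbb E[a_y\mathbf 1\{a_y>tz_y\}]\le\zeta_n$.

In both cases, multiplying (12) by $w_y$ and summing over $y$ gives
$$\frac1M\sum_m\sum_y\Big[\operatorname{tr}\Lambda_y\Big(\mathbb E\sigma_X-\frac1K\sum_i\sigma_{X(m,i)}\Big)\Big]_+\le k\zeta_n+(7k+2)\eta.$$
By (11), replacing each $\sigma_x$ with $\rho_x$ adds at most $2\epsilon_n+\eta$ to the bound. For normalized states, $\sum_y[\operatorname{tr}\Lambda_y(\omega'-\omega)]_+=\|\omega-\omega'\|_\Lambda$. The resulting bound is exponentially small and does not depend on $\Lambda$, which proves (4). ∎

## IV. Independent Links

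### A. Problem Definition

Consider a broadcast channel $\mathcal N:A\to B_1\cdots B_k$ with $k\ge2$.

**Definition 1 (Code).** An $(n,M)$ code $\mathcal C_n$ consists of $M$ states on $A^n$ and a joint decoding measurement on $B_1^n\cdots B_k^n$. The outputs of $\mathcal N^{\otimes n}$ are denoted by $\omega_1,\dots,\omega_M$, and their average by $\bar\omega$.

**Definition 2 (Security Metrics).** Let
$${\rm Hid}(\mathcal C_n)=\sup_{\Lambda\in{\rm LOCC}}\frac1M\sum_m\|\omega_m-\bar\omega\|_\Lambda,\qquad{\rm Sem}(\mathcal C_n)=\sup_{\Lambda\in{\rm LOCC}}\max_{m,m'}\|\omega_m-\omega_{m'}\|_\Lambda.$$

**Definition 3 (Capacities).** The *data hiding capacity* $\kappa$ is the supremum of $\liminf\frac1n\log M$ over code sequences whose average error probability and ${\rm Hid}(\mathcal C_n)$ tend to zero. The *semantic data hiding capacity* $\kappa_{\rm Sem}$ is defined in the same way, using the maximal error probability and ${\rm Sem}(\mathcal C_n)$.

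Clearly $\kappa_{\rm Sem}\le\kappa$. Replacing $\bar\omega$ by another reference state can reduce the first metric by at most a factor of two. Hence $\kappa$ is the bit-hiding capacity of [8].

The channel consists of *independent links* if $\mathcal N=\mathcal N_1\otimes\dots\otimes\mathcal N_k$, with $\mathcal N_j:A_j\to B_j$. An encoder is *separable* if its states are fully separable across $A_1^n,\dots,A_k^n$.

### B. Results

For a channel $\mathcal L$, define
$$\Delta(\mathcal L)=\sup_{\mathcal E}\big[\chi(\mathcal E)-I_{\rm acc}(\mathcal E)\big],\qquad\Delta^\infty(\mathcal L)=\sup_{\ell\ge1}\frac1\ell\Delta(\mathcal L^{\otimes\ell}),\tag{16}$$
where $\mathcal E$ ranges over finite ensembles of outputs of $\mathcal L$. By (F1), both quantities are positive if $\mathcal L$ is not commutative. If $\mathcal L$ is commutative, both vanish, because all outputs of $\mathcal L^{\otimes\ell}$ are diagonal in one basis.

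**Theorem 1 (Entanglement-Breaking Links).** *Let $\mathcal N_1,\dots,\mathcal N_k$ be EB, and put $\Delta_j=\Delta(\mathcal N_j)$. Then*
$$\kappa=\begin{cases}\sum_j\Delta_j,&\text{if at least two }\Delta_j\text{ are positive},\\0,&\text{otherwise},\end{cases}\qquad\kappa_{\rm Sem}=\sum_j\Delta_j-\max_j\Delta_j.\tag{17}$$

**Theorem 2 (Arbitrary Links).** *For arbitrary independent links, the rates in (17) are achievable with $\Delta_j=\Delta^\infty(\mathcal N_j)$. They are the capacities for separable encoders. With no restriction on the encoder, each of $\kappa$ and $\kappa_{\rm Sem}$ is positive if and only if at least two links are not commutative.*

**Corollary 1 (Depolarizing Links).** *Let every link be $\mathcal L(\rho)=p\rho+(1-p)\mathbb 1/d$, with $0<p\le1$ and $d\ge2$. Let $\varphi$ be a Haar-random pure state, and put $V=1-p+pd\langle0|\varphi|0\rangle$. Then*
$$\Delta(\mathcal L)=\log d-S(\mathcal L(\varphi))-\mathbb E[V\log V]\ge p\log d-2,\tag{18}$$
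$$k\Delta(\mathcal L)\le\kappa\le kp\log d,\qquad(k-1)\Delta(\mathcal L)\le\kappa_{\rm Sem}\le(k-1)p\log d.\tag{19}$$
*The lower bounds in (19) are equalities for $p\le\frac1{d+1}$. The upper bounds are equalities for $p=1$.*

For example, two qubit links with $p=\frac13$ have $\kappa\approx0.109$ and $\kappa_{\rm Sem}\approx0.055$. Two noiseless links have $\kappa=2\log d$, which is their full classical capacity. They have $\kappa_{\rm Sem}=\log d$, so the rate reached in [4] with entangled states is also reached with separable ones.

**Remark 2.** The direct proofs give security against all separable measurements, with exponentially small leakage. The converses use only attacks in which all receivers but one measure and report to the remaining receiver. The results therefore hold for every class of measurements between these two.

**Remark 3.** For two EB links, the telescoping argument below shows that the right side of (1) is at most $\Delta_1+\Delta_2$. So (1) is tight when both gaps are positive. It is not tight in general: if $\Delta_1>0=\Delta_2$, its right side is at least $\Delta_1$, while $\kappa=0$.

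### C. Proofs

#### 1) Theorems 1 and 2 – Direct Part

The following statement applies to any broadcast channel. It is used again in Section V.

**Proposition 1.** *Suppose that a finite input ensemble produces an ensemble of product states with $\Theta<\chi$. Then $\kappa\ge\chi-I$ and $\kappa_{\rm Sem}\ge\chi-\Theta$. Both bounds hold with security against SEP.*

*Proof:* **Code:** Draw a codebook as in Section III. To send $m$, the encoder picks $i\in[K]$ uniformly and transmits the input states labeled by $X(m,i)$. The output is the state (3).

**Error Probability Analysis:** If $R+\tilde R<\chi$, then (F3) lets the decoder recover $(m,i)$. By Markov's inequality, the average error probability is $o(1)$ with probability tending to $1$.

**Security Analysis:** Let $0<R<\chi-I$. Choose $\tilde R$ with $\max\{\Theta,R+I\}<R+\tilde R<\chi$. Lemma 1 shows that ${\rm Hid}(\mathcal C_n)$ is exponentially small with probability tending to $1$. This proves the first bound.

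Now let $0<R<\chi-\Theta$, and choose $\Theta<\tilde R<\chi-R$. Apply Lemma 1 to each message separately, as in Remark 1. By the union bound, with probability at least $1-M\exp(-2^{n\gamma_2})$,
$$\|\omega_m-\bar\rho^{\otimes n}\|_\Lambda\le2^{-n\gamma_1}\qquad\text{for all }m\text{ and all }\Lambda\in{\rm SEP}.$$
Hence ${\rm Sem}(\mathcal C_n)\le2^{1-n\gamma_1}$. Discard the half of the messages with the largest error probabilities. The maximal error probability then vanishes, and the bound on ${\rm Sem}$ is preserved. ∎

For independent links, choose an ensemble of outputs of $\mathcal N_j^{\otimes\ell_j}$ for each $j$. By (F2), taking tensor powers brings these ensembles to a common blocklength without changing their normalized gaps. Treat one block as a single channel use, and take the independent product of the $k$ ensembles.

Put $\delta_j=\chi_j-I_j$. Then (2) gives
$$\chi-I=\sum_j\delta_j,\qquad\chi-\Theta=\sum_j\delta_j-\max_j\delta_j.$$
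In particular, $\Theta<\chi$ whenever two of the $\delta_j$ are positive. Proposition 1 and optimization over the ensembles prove achievability in both theorems. The encoders are separable.

#### 2) Theorems 1 and 2 – Converse

For a measurement $Q$ on the output of $\mathcal L$, let
$$\Delta(\mathcal L,Q)=\sup_{\mathcal E}\big[\chi(\mathcal E)-I(\mathcal E,Q)\big].$$

**Lemma 4.** *We have $\Delta(\mathcal L)=\inf_Q\Delta(\mathcal L,Q)$. The value of $\Delta(\mathcal L)$ is unchanged if the ensembles in (16) may be arbitrary probability measures on input states.*

This is a minimax statement of the kind used in [11]. It is proved in Appendix C. The next lemma bounds the information lost by measuring one output.

**Lemma 5.** *Apply $\mathcal L:A\to B$ to a state of $UWA$, and let $Y$ be the outcome of measuring $B$ with $Q$. Put $\Xi=I(U;WB)-I(U;WY)$.*

1. *If the state is separable between $UW$ and $A$, then $\Xi\le\Delta(\mathcal L,Q)$.*
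2. *If $\mathcal L$ is the channel of Corollary 1 and $Q$ is a basis measurement, then $\Xi\le p\log d$.*

*Proof:* Write $G=UW$. The chain rule and $I(W;B)\ge I(W;Y)$ give
$$\Xi\le I(G;B)-I(G;Y).$$

In the first case, there is a finite classical variable $Z$ given which the state of $GA$ is a product. Therefore
$$I(Z;B)-I(Z;Y)=\big[I(G;B)-I(G;Y)\big]+\big[I(Z;B|G)-I(Z;Y|G)\big].$$
The last bracket is nonnegative by data processing. The left side is at most $\Delta(\mathcal L,Q)$.

In the second case, let $\mathcal P$ be the dephasing of $B$ in the basis $Q$. Since $S(B)\le S(Y)$,
$$I(G;B)-I(G;Y)\le S(GY)-S(GB)=D(\rho_{GB}\|\mathcal P\rho_{GB}).$$
Now $\rho_{GB}=p\rho'+(1-p)\rho_G\otimes\mathbb 1/d$ for some state $\rho'$, and $\mathcal P$ fixes the second term. Joint convexity of relative entropy and the inequality $\rho'\le d\,\mathcal P\rho'$ give the bound $p\log d$. ∎

Fix a code with average error probability $e$, and let $U$ be a uniform message. Let the receivers in a set $\mathcal J$ measure their systems locally. For $\kappa$, take $\mathcal J=[k]$. For $\kappa_{\rm Sem}$, take $\mathcal J=[k]\setminus\{j_0\}$, where $j_0$ is arbitrary. Let $T$ consist of the outcomes, together with $B_{j_0}^n$ in the second case.

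We claim that $\frac12\|\rho_{UT}-\rho_U\otimes\rho_T\|_1\le\epsilon$, where $\epsilon$ is the relevant security metric. In the first case this is immediate. In the second case, receiver $j_0$ can collect the outcomes and perform the optimal binary measurement for any given pair of messages. So any two of the conditional states of $T$ are within trace distance ${\rm Sem}(\mathcal C_n)$, and the claim follows by convexity.

Fano's inequality and (F4) now give
$$(1-e-2\epsilon)\log M\le I(U;B_1^n\cdots B_k^n)-I(U;T)+3.\tag{20}$$

Suppose first that the links are EB. Let each receiver $j\in\mathcal J$ measure each of its $n$ outputs with $Q_j$. Write the difference in (20) as a telescoping sum, replacing one output at a time by its measurement outcome. At each step, let $W$ consist of all the other outputs, measured or not.

The system $W$ is produced by EB channels acting on the other inputs. Hence the state of $UWA$ is separable between $UW$ and the current input $A$, even if the codewords are entangled. By Lemma 5, each step on link $j$ contributes at most $\Delta(\mathcal N_j,Q_j)$. Optimizing over $Q_j$ by Lemma 4 gives
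$$(1-e-2\epsilon)\log M\le n\sum_{j\in\mathcal J}\Delta(\mathcal N_j)+3.$$
Thus $\kappa\le\sum_j\Delta_j$. Choosing $j_0$ to maximize $\Delta_{j_0}$ gives the bound on $\kappa_{\rm Sem}$.

For arbitrary links and a separable encoder, telescope over whole links instead, with one measurement on each $B_j^n$. The first part of Lemma 5 applies with $A=A_j^n$. After optimizing the measurement, link $j$ contributes at most $\Delta(\mathcal N_j^{\otimes n})\le n\Delta^\infty(\mathcal N_j)$.

Finally, suppose that all links but one are commutative, and let the encoder be arbitrary. Measuring the commutative outputs in their common eigenbases does not change the joint state. The remaining receiver can then prepare those systems from the reported outcomes and run the decoder. So the decoder is an LOCC measurement, and ${\rm Hid}(\mathcal C_n)\ge1-e-1/M$. This forces $\kappa=\kappa_{\rm Sem}=0$, and completes the proofs of both theorems. ∎

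#### 3) Corollary 1

Let $\Psi(\rho)$ be $S(\mathcal L(\rho))$ minus the expected outcome entropy when $\mathcal L(\rho)$ is measured in a Haar-random basis. The function $\Psi$ is unitarily invariant, and it is concave by (F1). It is therefore largest at $\mathbb 1/d$, where it vanishes, and smallest at pure states. For every input ensemble $\{P(x),\rho_x\}$, the output ensemble satisfies
$$\chi-I_{\rm acc}\le\Psi(\bar\rho)-\mathbb E\Psi(\rho_X)\le-\Psi(\varphi).$$
The right side is the expression in (18).

For the Haar ensemble, every rank-one measurement yields the information $\mathbb E[V\log V]$, as in [20], and every measurement can be refined to a rank-one measurement. So this ensemble attains the bound, and Lemma 4 gives the equality in (18).

For the inequality in (18), first note that $S(\mathcal L(\varphi))\le1+(1-p)\log d$. Next put $V_0=d\langle0|\varphi|0\rangle$, which has mean $1$ and second moment $2d/(d+1)$. Convexity and Jensen's inequality give
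$$\mathbb E[V\log V]\le p\,\mathbb E[V_0\log V_0]\le\log\mathbb EV_0^2\le1.$$

The lower bounds in (19) follow from Theorem 2. The upper bounds follow from (20) by telescoping with the second part of Lemma 5. For $p\le\frac1{d+1}$ the channel is EB [21], so Theorem 1 applies. For $p=1$, applying (18) in dimension $d^\ell$ shows that $\Delta^\infty(\mathcal L)=\log d$, so Theorem 2 meets the upper bounds. ∎

## V. The Bosonic Broadcast Channel

### A. Problem Definition

A beam splitter of transmissivity $0<\xi<1$ maps the coherent state $|\alpha\rangle$ to $|\sqrt\xi\,\alpha\rangle\otimes|\sqrt{1-\xi}\,\alpha\rangle$. The two output modes go to the two receivers.

Following [8], each message is encoded in a uniform mixture of $n$-mode coherent states. The mean photon number per mode, averaged over the code, must be less than $N_S$. Let $\kappa_{\rm coh}(N_S)$ be the data hiding capacity for such codes. Put $g(N)=(N+1)\log(N+1)-N\log N$.

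Our codes use finite constellations. The outputs of each receiver then span a finite-dimensional space, and an LOCC measurement restricts to a separable measurement on the product of these spaces. So the results of Sections III and IV apply.

### B. Results

**Theorem 3 (Coherent-State Capacity).** *For all $0<\xi<1$ and $N_S>0$,*
$$\kappa_{\rm coh}(N_S)=g(N_S)-\log(1+N_S).$$

The upper bound is [8, Theorem 2], so only achievability must be shown. The two receivers now see correlated symbols, and the condition $\Theta<\chi$ of Proposition 1 can fail for the ensembles we need. The next proposition removes that condition. It uses a short key to select a subcode, as in data locking [10], but sends the key through the channel in hidden form.

**Proposition 2.** *Suppose that a broadcast channel has codes of some rate $R_0>0$ with vanishing maximal error probability, and with ${\rm Sem}(\mathcal C_n)\to0$ even against SEP. Then $\kappa\ge\chi-I$ for every finite input ensemble whose outputs are product states.*

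### C. Proofs

#### 1) Proposition 2

We may assume $\chi>I$. Fix $0<\delta<\chi-I$.

**Code:** Draw codewords $X(m,c,i)$ i.i.d. from $P^n$. The message $m$, the key $c$ and the index $i$ have rates $\chi-I-\delta$, $2\delta$ and $I$, respectively. The encoder picks $c$ and $i$ uniformly, and transmits $X(m,c,i)$ in a main block of length $n$. It transmits $c$ in a second block of length $\lceil3\delta n/R_0\rceil$, using the given code. Let $\pi_c$ be the output of the second block.

**Error Probability Analysis:** The decoder first recovers $c$. The subcode indexed by $c$ has rate $\chi-\delta$, so (F3) applies.

**Security Analysis:** Let $\Lambda$ be a separable measurement on both blocks. Fix the product state $\rho_x$ in the main block. Then $\Lambda$ induces a separable measurement on the second block. Hence
$$\|\rho_x\otimes\pi_c-\rho_x\otimes\pi_1\|_\Lambda\le o(1),$$
uniformly in $x$, $c$ and $\Lambda$. Up to $o(1)$, we may therefore replace the output for message $m$ by $\omega_m\otimes\pi_1$, where $\omega_m$ is the average of $\rho_{X(m,c,i)}$ over $c$ and $i$.

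With $\pi_1$ fixed, $\Lambda$ induces a measurement on the main block. The mixing rate is $I+2\delta>I$, and the total rate is $\chi+\delta>\chi$. Apply Lemma 1 with $k=1$, treating all receivers as a single system. It shows that the Hid metric vanishes, with probability tending to $1$ over the codebook.

The rate of the code is $(\chi-I-\delta)/(1+3\delta/R_0)$. Letting $\delta\to0$ completes the proof. ∎

#### 2) Theorem 3

The beam splitter is an isometry. So the joint quantities $\chi$ and $I$ may be computed at its input.

**Hiding the Key:** Use the equiprobable inputs $|\pm\sqrt\nu\rangle$ with $\nu<N_S$. Their overlap is $e^{-2\nu}$, so as $\nu\to0$,
$$\chi=h\Big(\frac{1-e^{-2\nu}}2\Big)=\nu\log\frac1\nu+O(\nu).$$
The marginal quantities $\chi_1$ and $\chi_2$ are given by the same expression with $\xi\nu$ and $(1-\xi)\nu$ in place of $\nu$.

Let $q_+$ and $q_-$ be the outcome distributions of any measurement on the two inputs. Since $1-h(\frac{1+\theta}2)\le\theta^2$, the information it yields is at most
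$$\frac12\sum_y\frac{(q_+(y)-q_-(y))^2}{q_+(y)+q_-(y)}\le2\Big(1-\sum_y\sqrt{q_+(y)q_-(y)}\Big)\le2(1-e^{-2\nu})\le4\nu.$$
The second step holds because a measurement cannot decrease fidelity. Hence
$$\chi-\Theta=\min\{\xi,1-\xi\}\,\nu\log\frac1\nu+O(\nu),$$
which is positive for small $\nu$. Proposition 1 now provides the code required by Proposition 2. Each of its codewords has $\nu$ photons per mode.

**The Main Ensemble:** Fix $0<N<N_S$, and let $\alpha$ be circularly symmetric Gaussian with $\mathbb E|\alpha|^2=N$. Every measurement of $|\alpha\rangle$ yields at most $\log(1+N)$ bits about $\alpha$. This is known [22], and we recall the short argument.

Let $s=\sqrt{1+1/N}$, and let $\hat n$ be the number operator. Given an outcome with operator $F$, the posterior density of $\alpha$ is proportional to
$$e^{-|\alpha|^2/N}\langle\alpha|F|\alpha\rangle=\langle s\alpha|s^{-\hat n}Fs^{-\hat n}|s\alpha\rangle.$$
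So $s\alpha$ is distributed according to the Husimi function of a state. By Lieb's theorem [23], such a density has differential entropy at least $\log(\pi e)$. The information is therefore at most $\log(\pi eN)-\log(\pi e/s^2)=\log(1+N)$.

We now discretize. If $|\alpha|\le\ell$, obtain $\alpha_\ell$ by rounding the real and imaginary parts of $\alpha$ toward zero, to multiples of $1/\ell$. Otherwise set $\alpha_\ell=0$. Then $|\alpha_\ell|\le|\alpha|$, and $\alpha_\ell$ takes $O(\ell^4)$ values. The expected trace distance between $|\alpha\rangle$ and $|\alpha_\ell\rangle$ is at most $\sqrt2/\ell+e^{-\ell^2/N}$.

Apply (F4) with $U=\alpha_\ell$, and then data processing. The finite ensemble $\{|\alpha_\ell\rangle\}$ satisfies
$$I\le\log(1+N)+O\Big(\frac{\log\ell}\ell\Big).$$
Its average state converges in trace norm to the thermal state with mean photon number $N$. Lower semicontinuity of entropy gives $\liminf_{\ell\to\infty}\chi\ge g(N)$.

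Apply Proposition 2 to this ensemble. By the law of large numbers, the main codebook has mean photon number below $N_S$ per mode with probability tending to $1$. Letting $\ell\to\infty$ and then $N\to N_S$ proves the theorem. ∎

## VI. Summary and Concluding Remarks

We determined the data hiding capacity of independent entanglement-breaking links, under both the uniform-message and the semantic criterion. We also determined it for coherent-state encodings over a beam splitter. In each case the answer is expressed through the gap between Holevo and accessible information. For arbitrary independent links, we found the capacity of separable encodings and the exact condition under which data can be hidden at a positive rate.

The capacity of a general broadcast channel remains open. In particular, we do not know how much entangled encodings gain on links that are not entanglement-breaking. Corollary 1 limits this gain to two bits per link for depolarizing noise. For the beam splitter, we showed that semantic hiding is possible at a positive rate, but we did not find the best rate. Our codes are random, and we make no claim about efficient encoding or decoding.

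## Appendix A: Proof of Lemma 2

Put $\theta=\eta/4$. We maintain a Hermitian matrix $H$, initially zero, and the state $\hat\psi=e^H/\operatorname{tr}e^H$.

Suppose that some $x$ violates the claimed bound. Write $a=\operatorname{tr}E_x\psi$ and $b=\operatorname{tr}E_x\hat\psi$, so that $|a-b|>\eta(a+\mu)$. Let $s$ be the sign of $a-b$, and replace $H$ by $H+s\theta E_x$. The relative entropy $D(\psi\|\hat\psi)$, in nats, changes by
$$\begin{aligned}-s\theta a+\ln\frac{\operatorname{tr}e^{H+s\theta E_x}}{\operatorname{tr}e^H}&\overset{(a)}\le-s\theta a+\ln\operatorname{tr}\big(\hat\psi e^{s\theta E_x}\big)\\&\overset{(b)}\le-\theta|a-b|+\theta^2b\\&\overset{(c)}\le-\frac\theta2|a-b|\le-\frac{\eta^2\mu}8.\end{aligned}$$
Here (a) is the Golden–Thompson inequality. Step (b) uses $e^{s\theta E_x}\le\mathbb 1+(s\theta+\theta^2)E_x$. Step (c) uses $b\le a+|a-b|\le2|a-b|/\eta$.

The relative entropy starts at no more than $\ln D$ and is never negative. So the process stops after at most $8\ln D/(\eta^2\mu)$ steps. The final state is determined by the sequence of pairs $(x,s)$, and counting such sequences gives the stated size of the list. ∎

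## Appendix B: Proof of Lemma 3

Assume that $P$ has full support. For $F\ge0$ on one copy of the system, put $f(F)=\|\operatorname{tr}F\rho_X\|_\alpha$. For $T\ge0$, define
$$\hat f(T)=\sup\Big\{\sum_yf(F_y):\ F_y\ge0,\ \sum_yF_y=T\Big\}.$$
The function $\hat f$ is finite, positively homogeneous and superadditive. It is therefore concave, and it has a Hermitian supergradient $\Gamma$ at the interior point $\mathbb 1$.

Evaluating the supergradient inequality at $0$ and at $2\cdot\mathbb 1$ shows that $\operatorname{tr}\Gamma=\hat f(\mathbb 1)$. Consequently,
$$\|\operatorname{tr}F\rho_X\|_\alpha\le\hat f(F)\le\operatorname{tr}\Gamma F\qquad\text{for all }F\ge0.\tag{21}$$
In particular, $\Gamma\ge0$.

We claim that, for $F\ge0$ on $n$ copies,
$$\|\operatorname{tr}F\rho_{X^n}\|_\alpha\le\operatorname{tr}\Gamma^{\otimes n}F.$$
Fix $x_n$, and apply the induction hypothesis to the positive operator $\operatorname{tr}_n[F(\mathbb 1\otimes\rho_{x_n})]$. The norm over $X^{n-1}$ is then at most $\operatorname{tr}F'\rho_{x_n}$, where
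$$F'=\operatorname{tr}_{1,\dots,n-1}\big[F(\Gamma^{\otimes(n-1)}\otimes\mathbb 1)\big]\ge0.$$
Taking the norm over $X_n$ and applying (21) proves the claim. It follows that the sum in the lemma is at most $(\operatorname{tr}\Gamma)^n$.

It remains to estimate $\operatorname{tr}\Gamma$. For a measurement on one copy, let $q(y)$ be the outcome distribution, and let $b_y(x)=P(x|y)/P(x)$. Then $\sum_yf(F_y)=\sum_yq(y)\|b_y\|_\alpha$.

We have $\mathbb Eb_y=1$ and $0\le b_y\le1/\min_xP(x)$. For $1<\alpha\le2$, Taylor's theorem gives
$$\|b_y\|_\alpha\le\mathbb Eb_y^\alpha\le1+(\alpha-1)\mathbb E[b_y\ln b_y]+C(\alpha-1)^2,$$
where $C$ depends only on $P$. Averaging over $y$ and optimizing over measurements yields
$$\operatorname{tr}\Gamma\le\exp\big((\alpha-1)I_{\rm acc}(\mathcal E)\ln2+C(\alpha-1)^2\big).$$
For $\alpha$ close enough to $1$, this is at most $2^{(I_{\rm acc}(\mathcal E)+\delta)(\alpha-1)/\alpha}$. ∎

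## Appendix C: Proof of Lemma 4

Let $\Psi_Q(\rho)$ be $S(\mathcal L(\rho))$ minus the entropy of the outcome of $Q$ on $\mathcal L(\rho)$. This function is continuous, and it is concave by (F1). For a probability measure $\mu$ on input states with barycenter $\bar\rho_\mu$, put
$$J(\mu,Q)=\chi(\mu)-I(\mu,Q)=\Psi_Q(\bar\rho_\mu)-\int\Psi_Q\,d\mu.$$
The set of such measures is convex and weakly compact, and $J$ is continuous and concave in $\mu$.

Choosing between two measurements at random, and recording the choice, produces the corresponding convex combination of the values of $J$. Fan's minimax theorem [24] therefore gives
$$\inf_Q\max_\mu J(\mu,Q)=\max_\mu\inf_QJ(\mu,Q).$$

To pass to finite ensembles, partition the input states into finitely many cells of small diameter. Replace $\mu$ on each cell by a point mass at its barycenter. This cannot increase $I(\mu,Q)$ for any $Q$. It changes $\chi(\mu)$ by an arbitrarily small amount, since entropy is uniformly continuous. Hence both maxima equal the corresponding suprema over finite ensembles. ∎
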